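\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title[Counting independent sets via sequential guessing]{Approximately counting independent sets in bipartite graphs via sequential guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jenssen, Perkins, and Potukuchi combined graph containers with the cluster expansion to approximate the number of independent sets in $d$-regular bipartite graphs. We give short, self-contained proofs of their three theorems. The container lemmas are replaced by a randomized procedure that guesses a set one vertex at a time, whose analysis needs only double counting and the AM--GM inequality. The cluster expansion is replaced by a recursion. The bounds improve as well: expansion $\Omega(\log d/d)$ suffices for an FPTAS, fugacity $\Omega(\sqrt{\log d/d})$ suffices when the expansion is fixed, and all regular bipartite graphs can be handled in time $\exp(O(n\log d/d))$.
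\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, write $\cI(G)$ for the family of its independent sets and $i(G)$ for their number. The problem of approximating $i(G)$ for bipartite $G$ is called \#BIS. It was singled out by Dyer, Goldberg, Greenhill, and Jerrum~\cite{DGGJ}, and neither a polynomial-time algorithm nor a proof of NP-hardness is known.

Progress has come in two forms. One is a polynomial-time algorithm for a restricted class, such as graphs of small degree~\cite{Weitz,LiuLu}, expanders~\cite{JKP,NP}, or dense regular graphs~\cite{CDKP}. The other is a superpolynomial algorithm of wider scope. Here Liu and Yin~\cite{LY} recently achieved running time $\exp(O(n^{1/3}\log^{4/3}n))$ on all bipartite graphs.

Jenssen, Perkins, and Potukuchi~\cite{JPP} obtained results of both kinds from Sapozhenko's graph container method~\cite{Sap}. They gave an FPTAS for regular bipartite graphs with very weak expansion, a weighted version of it, and an algorithm for all regular bipartite graphs that is subexponential when the degree grows. The purpose of this paper is to prove these three results by one elementary method.

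\subsection{Main results}

Throughout, $G$ is a $d$-regular bipartite graph with sides $X,Y$ of size $n$, and $d\ge3$. (For $d\le2$ exact counting is easy.) It is a \emph{bipartite $\alpha$-expander} if $|N(A)|\ge(1+\alpha)|A|$ whenever $A$ lies in one side and $|A|\le n/2$. The hard-core model at fugacity $\lam>0$ has partition function and distribution
\[
Z_G(\lam)=\sum_{I\in\cI(G)}\lam^{|I|},\qquad \mu_{G,\lam}(I)=\frac{\lam^{|I|}}{Z_G(\lam)}\,.
\]
Thus $i(G)=Z_G(1)$, and $\mu_G=\mu_{G,1}$ is uniform.

A number $\hat z$ is an \emph{$\eps$-relative approximation} to $z$ if $|z/\hat z-1|\le\eps$, where always $0<\eps<1$. An \emph{FPTAS} finds one deterministically in time $\poly(n,1/\eps)$. A \emph{polynomial-time sampling scheme} has the same time bound and samples with total variation error at most $\eps$.

Our theorems are numbered as in~\cite{JPP}, and each implies its counterpart there.

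\begin{theorem}\label{thmExpander}
Let $\alpha=3000\ln d/d$, where $d$ is fixed and large enough that $\alpha\le1$. On $d$-regular bipartite $\alpha$-expanders, $i(G)$ has an FPTAS and $\mu_G$ has a polynomial-time sampling scheme.
\end{theorem}

The expansion required in~\cite{JPP} is of order $\log^2d/d$.

\begin{theorem}\label{thmWeighted}
To each $\alpha>0$ corresponds a constant $C$ with the following property. Fix $d\ge3$ and $\lam\ge C\sqrt{\ln d/d}$. On $d$-regular bipartite $\alpha$-expanders, $Z_G(\lam)$ has an FPTAS and $\mu_{G,\lam}$ has a polynomial-time sampling scheme.
\end{theorem}

The threshold in~\cite{JPP} is of order $\log d/d^{1/4}$. Jenssen, Malekshahian, and Park~\cite{JMP} lowered it to order $\log^2d/d^{1/2}$. We prove Theorems~\ref{thmExpander} and~\ref{thmWeighted} together, by giving algorithms whenever $0<\alpha\le1$ and
\begin{equation}\label{eqCond}
\alpha\cdot\frac{\lam}{1+\lam}\cdot\ln(1+\lam)\ \ge\ 500\,\frac{\ln(d/\alpha)}{d}\,.
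\end{equation}

The last theorem assumes no expansion, and allows $d$ to depend on $n$.

\begin{theorem}\label{thmGeneral}
For any $d$-regular bipartite graph $G$, an $\eps$-relative approximation to $i(G)$ can be found with probability at least $2/3$ in time
\[
\poly(1/\eps)\cdot\exp\left(O\left(\frac{n\log d}{d}\right)\right).
\]
\end{theorem}

In~\cite{JPP} the accuracy is $\eps=n^{-c}$ and the time is $\exp(O(n\log^3d/d))$. This follows from Theorem~\ref{thmGeneral} because $n\le d^{n/d}$ for $3\le d\le n$. The algorithm of~\cite{LY} is faster than ours for $d$ below roughly $n^{2/3}$, but is considerably more involved.

\subsection{Background}

The difficulty in Theorem~\ref{thmExpander} is to show that the number of $2$-linked expanding sets $A$ near a given vertex with $|N(A)|=w$ is exponentially smaller than $2^w$. Sapozhenko's method~\cite{Sap} does this in three stages: it finds a coarse approximation to $N(A)$, refines it to a pair of approximating sets, and counts the ways to reconstruct $A$ from the pair. In~\cite{JPP} the first stage rests on the Lov\'asz--Stein covering theorem, and the other two are supplied by a lemma of Park~\cite{Park} (see also Kahn and Park~\cite{KahnPark}). The weighted case uses a separate lemma of Galvin and Tetali~\cite{GT}, and the improvement in~\cite{JMP} comes from iterating the second stage. The estimate is then turned into an algorithm through the Koteck\'y--Preiss theorem~\cite{KP} and the enumeration of clusters~\cite{HPR,JKP}.

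We bound the number of sets by exhibiting a random procedure that outputs each of them with large enough probability. The procedure makes a single pass through $X$ and treats all fugacities at once. It has no refinement or reconstruction stage. Since it can be run efficiently, it also gives Theorem~\ref{thmGeneral} by importance sampling.

Our proofs quote no results, but they borrow several ideas. The guessing procedure is in the spirit of the entropy arguments of Kahn~\cite{Kahn} for independent sets and Radhakrishnan~\cite{Rad} for perfect matchings. Hadas and Peled~\cite{HP} have recently used entropy to prove long-range order for the hard-core model under other expansion hypotheses. Huber~\cite{Huber} turned a Br\`egman-type bound into a sequential sampler for perfect matchings, and our proof of Theorem~\ref{thmGeneral} has the same plan. Lemma~\ref{lemRegion} is the easiest part of Sapozhenko's first stage, and its packing argument also appears in~\cite{JPP}. The two polymer models and the reduction to them come from~\cite{JKP,JPP}. The recursion in Section~\ref{secPolymer} goes back to Gruber and Kunz~\cite{GK}. We truncate it as in correlation decay algorithms~\cite{Weitz,LLY}, and sample by self-reducibility as in~\cite{HPR}. The main new ingredient is Lemma~\ref{lemGuess}.

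\subsection{Outline}

Section~\ref{secWarmup} introduces the guessing procedure in its simplest form. Section~\ref{secGuess} modifies it to exploit expansion and proves the main estimate. Section~\ref{secPolymer} converts this estimate into algorithms for a polymer model. Theorems~\ref{thmExpander}, \ref{thmGeneral}, and~\ref{thmWeighted} are proved in Sections~\ref{secExpander}, \ref{secGeneral}, and~\ref{secWeighted} respectively.

\section{Warm-up: guessing a set}\label{secWarmup}

Given $A\subseteq X$, we write $W=N(A)$, $w=|W|$, and $d_W(x)=|N(x)\cap W|$. We will use two facts repeatedly. First, counting the edges at $W$ gives
\begin{equation}\label{eqEdges}
\sum_{x\in X\setminus S}d_W(x)=d\,(w-|S|)\qquad\text{whenever $S\subseteq X$ and $N(S)\subseteq W$}.
\end{equation}
In particular $|S|\le w$ for such $S$. Second, the weighted AM--GM inequality gives
\begin{equation}\label{eqAMGM}
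u^s\le 1-s+su\qquad\text{for $u>0$ and $0\le s\le1$}.
\end{equation}

Build a random subset of $X$ by visiting the vertices in a fixed order and selecting or rejecting each one. When $x$ is visited, call a neighbor of $x$ \emph{fresh} if it is not adjacent to any vertex selected so far, and let $F_x$ be the set of fresh neighbors. Reject $x$ with probability $2^{-s_x}$, where $s_x=d^{-|F_x|/d}$. By~\eqref{eqAMGM}, $x$ is selected with probability at least $s_x/2$. Let $P$ be the law of the selected set.

Fix $A\subseteq X$ and consider the unique run that produces it. The sets $F_x$ with $x\in A$ partition $W$, so $\prod_{x\in A}s_x=d^{-w/d}$. A neighbor that is not fresh lies in $W$, so~\eqref{eqAMGM} gives
\[
s_x\le 1-\frac{|F_x|}{d}+\frac1d\le\frac{d_W(x)+1}{d}\,.
\]
By~\eqref{eqEdges}, the sum of $s_x$ over $X\setminus A$ is at most $w-|A|+n/d$. Therefore
\begin{equation}\label{eqWarmup}
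P(A)\ \ge\ 2^{-|A|}d^{-w/d}\cdot2^{-(w-|A|+n/d)}\ \ge\ 2^{-w}(2d)^{-n/d}.
\end{equation}
This is all that Theorem~\ref{thmGeneral} requires.

For Theorem~\ref{thmExpander} we must do better than $2^{-w}$ when $A$ expands. If a vertex $y$ is still fresh after many of its neighbors have been visited, this suggests that $y\notin W$, and we will become more reluctant to select its remaining neighbors. When the suggestion is wrong, the loss is covered by slack in the calculation above: each earlier neighbor $x$ of $y$ was charged for $y$ in $d_W(x)$, although $y$ was fresh at the time.

\section{The guessing lemma}\label{secGuess}

Fix $\lam>0$, and put $p=\lam/(1+\lam)$ and $q=1/(1+\lam)$. The \emph{weight} and the \emph{closure} of $A\subseteq X$ are
\[
\wt(A)=\frac{\lam^{|A|}}{(1+\lam)^{w}}=p^{|A|}q^{w-|A|},\qquad [A]=\{x\in X:N(x)\subseteq W\},
\]
and we write $a=|[A]|$. A nonempty set $A$ is \emph{$2$-linked} if it becomes connected on joining every two of its vertices that have a common neighbor. For $y\in Y$ and $w\ge d$, let $\cG(y,w)$ consist of the $2$-linked sets $A\subseteq X$ with $y\in N(A)$ and $|N(A)|=w\ge(1+\alpha)|[A]|$.

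The following estimate takes the place of the container lemmas.

\begin{lemma}\label{lemMain}
If $0<\alpha\le1$ and~\eqref{eqCond} holds, then
\[
\sum_{A\in\cG(y,w)}\wt(A)\le d^{-7w/d}.
\]
\end{lemma}

We deduce it from two lemmas. The first locates $A$ very roughly, and the second guesses $A$ given its location.

\begin{lemma}\label{lemRegion}
There is a family of at most $d^{8w/d}$ sets $R\subseteq X$, each of size at most $dw$, such that every member of $\cG(y,w)$ is contained in one of them.
\end{lemma}

\begin{lemma}\label{lemGuess}
For every $R\subseteq X$ and $0<\theta\le1$ there is a probability distribution $P$ on the subsets of $R$ such that, for all $A\subseteq R$,
\[
\wt(A)\le\theta^{-w/d}\,q^{\,p(w-a)/6-\theta|R|}\,P(A).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemMain}]
Take $\theta=\alpha p/(24d)$. Condition~\eqref{eqCond} implies $\lam\ge500/d$, so $p\ge1/d$ and $1/\theta\le24d^2/\alpha\le(d/\alpha)^5$. Let $R$ be a set from Lemma~\ref{lemRegion}. Each $A\in\cG(y,w)$ has $w-a\ge\alpha w/2$, and hence $p(w-a)/6-\theta|R|\ge\alpha pw/24$. Sum Lemma~\ref{lemGuess} over the members of $\cG(y,w)$ inside $R$, and then over $R$. By~\eqref{eqCond}, the total is at most
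\[
d^{8w/d}\,(d/\alpha)^{5w/d}\,q^{\alpha pw/24}\le(d/\alpha)^{(8+5-20)w/d}\le d^{-7w/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemRegion}]
Write $N^2(T)=N(N(T))$. Given $A\in\cG(y,w)$, choose $v\in A\cap N(y)$ and start with $T=\{v\}$. As long as $A\not\subseteq N^2(T)$, the $2$-linkedness of $A$ provides a vertex of $A$ at distance exactly $4$ from $T$, and we add it to $T$. At the end $A\subseteq R:=N^2(T)$. The vertices of $T$ have disjoint neighborhoods inside $W$, so $|T|\le k:=\lfloor w/d\rfloor$ and $|R|\le d^2k\le dw$.

Joining each added vertex to an earlier one at distance $4$ gives a tree on $T$. Go around this tree, and then pad by moving back and forth along an edge at $v$. The result is a walk in $G$ of length $8(k-1)$ from $v$ whose positions at times divisible by $4$ form exactly the set $T$. So there are at most $d\cdot d^{8(k-1)}\le d^{8w/d}$ possibilities for $T$.
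\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemGuess}]
Fix an order $\prec$ on $X$. For an edge $xy$ with $x\in X$, let $r(x,y)\in\{0,\dots,d-1\}$ be the number of neighbors of $y$ that precede $x$. Visit all of $X$ in order, with $F_x$ defined as in Section~\ref{secWarmup}, and reject $x$ with probability $q^{s_x}$, where
\[
s_x=\theta^{|F_x|/d}\prod_{y\in F_x}q^{\,r(x,y)/(2d)}\quad\text{for }x\in R,\qquad s_x=0\quad\text{for }x\notin R.
\]
By~\eqref{eqAMGM}, $x$ is selected with probability at least $ps_x$. Let $P_\prec$ be the law of the selected set. Define $P_\succ$ in the same way from the reverse order, and let $P=(P_\prec+P_\succ)/2$.

Fix $A\subseteq R$, consider the run in the order $\prec$ that produces $A$, and put $b_x=|F_x\cap W|$.

\smallskip\noindent\textbf{Selected vertices.}
Each $y\in W$ belongs to $F_x$ for exactly one $x\in A$, namely its first neighbor in $A$. The $r(x,y)$ earlier neighbors of $y$ are precisely the vertices $x'\in X\setminus A$ with $y\in F_{x'}$. Hence
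\[
\sum_{x\in A}\sum_{y\in F_x}r(x,y)=\sum_{x\in X\setminus A}b_x,
\]
and so
\begin{equation}\label{eqSelected}
P_\prec(A)\ge\prod_{x\in A}ps_x\prod_{x\in X\setminus A}q^{s_x}=p^{|A|}\,\theta^{w/d}\,q^{E_\prec},
\qquad\text{where } E_\prec=\sum_{x\in X\setminus A}\Bigl(s_x+\frac{b_x}{2d}\Bigr).
\end{equation}

\smallskip\noindent\textbf{Rejected vertices.}
For each $x\in X\setminus[A]$ fix a neighbor $y_x\notin W$, the same for both orders, and let $h_x=p\,r(x,y_x)/(2d)$. For $x\in[A]$ let $h_x=0$. In all cases $0\le h_x\le1/2$.

Let $x\in R\setminus A$. The product in the definition of $s_x$ is at most $1-h_x$. This is trivial for $x\in[A]$, and otherwise it follows from~\eqref{eqAMGM} because $y_x\in F_x$. Neighbors that are not fresh lie in $W$, so $d-|F_x|=d_W(x)-b_x$. Using~\eqref{eqAMGM} once more,
\[
s_x\le\Bigl(\theta+\frac{d_W(x)-b_x}{d}\Bigr)(1-h_x)\le\theta+(1-h_x)\frac{d_W(x)}{d}-\frac{b_x}{2d}\,.
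\]
For $x\notin R$ the final bound holds without the term $\theta$, since $s_x=0$ and $b_x\le d_W(x)$. Summing, and applying~\eqref{eqEdges} with $S=A$, we obtain
\[
E_\prec\le\theta|R|+w-|A|-\frac1d\sum_{x\in X\setminus[A]}h_x\,d_W(x).
\]

\smallskip\noindent\textbf{Averaging the two orders.}
Reversing the order replaces $r(x,y_x)$ by $d-1-r(x,y_x)$. So for $x\notin[A]$ the two values of $h_x$ have mean $p(d-1)/(4d)\ge p/6$. By~\eqref{eqEdges} with $S=[A]$,
\[
\frac{E_\prec+E_\succ}{2}\le\theta|R|+w-|A|-\frac{p(w-a)}{6}\,.
\]
Together with~\eqref{eqSelected}, this gives
\[
P(A)\ge\sqrt{P_\prec(A)P_\succ(A)}\ge\wt(A)\,\theta^{w/d}\,q^{\,\theta|R|-p(w-a)/6}.\qedhere
\]
\end{proof}

\section{A polymer model}\label{secPolymer}

In this section and the next, $G$ is a bipartite $\alpha$-expander, $0<\alpha\le1$, and~\eqref{eqCond} holds. Put $\eta=\ln d/d$.

A \emph{polymer} is a $2$-linked set $\gamma\subseteq X$ with $|[\gamma]|\le n/2$. A subset of $X$ is \emph{admissible} if all its $2$-linked components are polymers. Admissible sets thus correspond to collections of polymers with pairwise disjoint neighborhoods, and the weight of the set is the product of the weights of the polymers. Let $\Xi^X$ be the total weight of the admissible sets, and let $\nu^X(A)=\wt(A)/\Xi^X$ be the resulting distribution on them. Define $\Xi^Y$ and $\nu^Y$ by exchanging the sides. Everything below applies to them as well.

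\begin{lemma}\label{lemDecay}
For every $y\in Y$,
\[
\sum_{\gamma:\,y\in N(\gamma)}\wt(\gamma)\,|N(\gamma)|\,e^{\eta|N(\gamma)|}\le d^{-3}.
\]
\end{lemma}

\begin{proof}
Since $N([\gamma])=N(\gamma)$, expansion shows that each polymer in the sum lies in $\cG(y,w)$ for some $w\ge d$. For such $w$ we have $e^{\eta w}\ge w$, because $\ln t/t$ decreases for $t\ge3$. By Lemma~\ref{lemMain} the sum is at most $\sum_{w\ge d}we^{-6\eta w}\le\sum_{w\ge d}w^{-5}\le d^{-3}$.
\end{proof}

\begin{lemma}\label{lemAlg}
In time $(n/\eps)^{O(d)}$ one can deterministically compute an $\eps$-relative approximation to $\Xi^X$, and one can sample from $\nu^X$ with total variation error at most $\eps$.
\end{lemma}

Here time counts arithmetic operations. All quantities computed are formulas in $\lam$ of polynomial size, so for rational $\lam$ the bit complexity is polynomial too.

\begin{proof}
For $U\subseteq Y$, let $\Xi(U)$ be the total weight of the admissible sets $A$ with $N(A)\subseteq U$. Then $\Xi(\emptyset)=1$ and $\Xi(Y)=\Xi^X$. A vertex $y\in U$ is adjacent to at most one component of $A$, so
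\begin{equation}\label{eqRec}
\Xi(U)=\Xi(U-y)+\sum_{\gamma:\,y\in N(\gamma)\subseteq U}\wt(\gamma)\,\Xi(U\setminus N(\gamma)).
\end{equation}
Put $\rho(U,y)=\Xi(U-y)/\Xi(U)\le1$. Deleting the vertices of $N(\gamma)-y$ one at a time expresses $\Xi(U\setminus N(\gamma))/\Xi(U-y)$ as a product $\Pi_\gamma$ of $|N(\gamma)|-1$ values of $\rho$. Hence
\begin{equation}\label{eqRho}
\rho(U,y)=\Bigl(1+\sum_{\gamma:\,y\in N(\gamma)\subseteq U}\wt(\gamma)\,\Pi_\gamma\Bigr)^{-1},
\end{equation}
which is at least $1/2$ by Lemma~\ref{lemDecay}.

\smallskip\noindent\textbf{Counting.}
Set $\rho_m=0$ for integers $m\le0$. For $m\ge1$ define $\rho_m(U,y)\in[0,1]$ by~\eqref{eqRho}, with each factor $\rho$ of $\Pi_\gamma$ replaced by $\rho_{m-|N(\gamma)|}$. We claim that $|\rho-\rho_m|\le e^{-\eta m}$, which is trivial for $m\le0$. The map $t\mapsto1/(1+t)$ is $1$-Lipschitz on $[0,\infty)$, and a product of numbers in $[0,1]$ changes by at most the sum of the changes in its factors. So by induction and Lemma~\ref{lemDecay},
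\[
|\rho(U,y)-\rho_m(U,y)|\le\sum_{\gamma:\,y\in N(\gamma)}\wt(\gamma)\,|N(\gamma)|\,e^{-\eta(m-|N(\gamma)|)}\le e^{-\eta m}.
\]
For $m=\lceil\eta^{-1}\ln(4n/\eps)\rceil$ this gives $|\rho_m/\rho-1|\le\eps/(2n)$. As $1/\Xi(U)$ is a product of at most $n$ values of $\rho$, we obtain an $\eps$-relative approximation to $\Xi(U)$ for any $U$.

\smallskip\noindent\textbf{Running time.}
A polymer with $y\in N(\gamma)$ and $|N(\gamma)|=w$ has at most $w$ vertices, so it is the set of vertices of $X$ on some walk of length $4w$ from $y$. These polymers can therefore be listed by inspecting $d^{4w}$ walks. Only those with $w<m$ contribute to $\rho_m$. In units of $\poly(n)$, the cost $t_m$ of computing a value of $\rho_m$ satisfies
\[
t_m\le1+\sum_{d\le w<m}w\,d^{4w}\,t_{m-w}.
\]
Induction gives $t_m\le d^{6m}$, which is $(n/\eps)^{O(d)}$ for our choice of $m$.

\smallskip\noindent\textbf{Sampling.}
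Start from $U=Y$. While $U\ne\emptyset$, take its first vertex $y$ and choose a term on the right of~\eqref{eqRec} with probability proportional to its value. Accordingly, either delete $y$ from $U$, or record $\gamma$ and delete $N(\gamma)$. This ends within $n$ steps, and by telescoping the union of the recorded polymers has law $\nu^X$.

To implement a step, discard the terms with $|N(\gamma)|\ge m$. By Lemma~\ref{lemDecay} their total probability is at most $e^{-\eta m}\le\eps/n$. Replace the remaining $(n/\eps)^{O(d)}$ terms by $(\eps/n)$-relative approximations. Each step then has total variation error $O(\eps/n)$, and rescaling $\eps$ completes the proof.
\end{proof}

\section{Counting and sampling on expanders: proof of Theorem~\ref{thmExpander}}\label{secExpander}

For $A\subseteq X$, the independent sets with $I\cap X=A$ contribute $(1+\lam)^n\wt(A)$ to $Z_G(\lam)$. We therefore approximate $Z_G(\lam)$ by
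\[
\hat Z=(1+\lam)^n\,(\Xi^X+\Xi^Y).
\]
Correspondingly, let $\hat\mu$ be the law of the following independent set. Choose a side with probabilities proportional to $\Xi^X$ and $\Xi^Y$, and draw $A$ from $\nu^X$ or $\nu^Y$ as appropriate. Then add each vertex of the other side that is outside $N(A)$ independently with probability $p$.

\begin{lemma}\label{lemTwoSides}
Let $\delta=3e^{-\eta n/6}$. Then $Z_G(\lam)\le\hat Z\le(1+\delta)Z_G(\lam)$ and $\|\hat\mu-\mu_{G,\lam}\|_{TV}\le\delta$.
\end{lemma}

\begin{proof}
For $I\in\cI(G)$ write $A=I\cap X$ and $B=I\cap Y$, and let $k(I)\in\{0,1,2\}$ count how many of $A,B$ are admissible. Then
\[
\hat Z=\sum_Ik(I)\lam^{|I|}\qquad\text{and}\qquad\hat\mu(I)=k(I)\lam^{|I|}/\hat Z.
\]
Since $I$ is independent, $[B]$ is disjoint from $N(A)$. Thus $|[A]|+|[B]|\le|N(A)|+|[B]|\le n$, and one of the two closures has size at most $n/2$. Closure is monotone, so $k(I)\ge1$.

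It remains to bound the sum of $\lam^{|I|}$ over the sets with $k(I)=2$. Summing Lemma~\ref{lemDecay} over $y$ and using $|N(\gamma)|\ge d$, we get
\begin{equation}\label{eqMoment}
\sum_{A\text{ admissible}}\wt(A)e^{\eta|N(A)|}\le\prod_\gamma\Bigl(1+\wt(\gamma)e^{\eta|N(\gamma)|}\Bigr)\le e^{n/d^4}\le e^{\eta n/12}.
\end{equation}
So the sets with $k(I)=2$ and $|N(A)|\ge n/3$ contribute at most $(1+\lam)^ne^{-\eta n/4}$, and likewise for $|N(B)|\ge n/3$. The remaining sets have $\lam^{|I|}\le(1+\lam)^{2n/3}\wt(A)\wt(B)$. By~\eqref{eqMoment} they contribute at most
\[
(1+\lam)^{2n/3}e^{\eta n/6}\le(1+\lam)^ne^{-\eta n/6},
\]
as $\ln(1+\lam)\ge\eta$ by~\eqref{eqCond}. Since $Z_G(\lam)\ge(1+\lam)^n$, the bounds on $\hat Z$ follow. They imply $\hat\mu(I)\ge\mu_{G,\lam}(I)/(1+\delta)$ for every $I$, which gives the last claim.
\end{proof}

\begin{proposition}\label{propGeneral}
Fix $d\ge3$, $0<\alpha\le1$, and $\lam>0$ satisfying~\eqref{eqCond}. On $d$-regular bipartite $\alpha$-expanders, $Z_G(\lam)$ has an FPTAS and $\mu_{G,\lam}$ has a polynomial-time sampling scheme, both running in time $(n/\eps)^{O(d)}$.
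\end{proposition}

\begin{proof}
If $\eps\le\delta$, then $4^n=(3/\eps)^{O(d)}$ and we list all independent sets. Otherwise, apply Lemma~\ref{lemAlg} on both sides to approximate $\hat Z$ and to sample approximately from $\hat\mu$. By Lemma~\ref{lemTwoSides} the errors with respect to $Z_G(\lam)$ and $\mu_{G,\lam}$ are $O(\eps)$, and we rescale $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExpander}]
Take $\lam=1$. The left side of~\eqref{eqCond} is $1500\,\eta\ln2>1000\,\eta$. The right side is at most $1000\,\eta$, because $\alpha\ge1/d$. So Proposition~\ref{propGeneral} applies.
\end{proof}

\section{Importance sampling: proof of Theorem~\ref{thmGeneral}}\label{secGeneral}

Let $P$ be the law of the procedure in Section~\ref{secWarmup}. Each selection and each rejection there has probability at least $1/(2d)$, so we can round these probabilities to $O(\log n)$ bits while changing every $P(A)$ by a factor of at most $2$. From now on $P$ denotes the law of the rounded procedure. It can be sampled and evaluated exactly in time $\poly(n)$, and by~\eqref{eqWarmup},
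\[
2^{-|N(A)|}\le K\,P(A)\quad\text{for all }A\subseteq X,\qquad\text{where }K=2(2d)^{n/d}.
\]

\begin{proof}[Proof of Theorem~\ref{thmGeneral}]
Draw $\mathbf A$ from $P$ and let $\mathbf Z=2^{n-|N(\mathbf A)|}/P(\mathbf A)$. Then
\[
\mathbb E\,\mathbf Z=\sum_{A\subseteq X}2^{n-|N(A)|}=i(G)\qquad\text{and}\qquad0\le\mathbf Z\le2^nK\le K\,i(G).
\]
Hence $\operatorname{Var}\mathbf Z\le K\,i(G)^2$. By Chebyshev's inequality, the mean of $\lceil12K/\eps^2\rceil$ independent copies of $\mathbf Z$ is within $\eps\,i(G)/2$ of $i(G)$ with probability at least $2/3$. In that case it is an $\eps$-relative approximation. The running time is polynomial in $n$, $K$, and $1/\eps$, and $n\le K=\exp(O(n\log d/d))$.
\end{proof}

\begin{remark}
The same bound gives an exact sampler for $\mu_G$ with expected running time $K\poly(n)$. Accept $\mathbf A$ with probability $2^{-|N(\mathbf A)|}/(\lceil K\rceil P(\mathbf A))$, repeating until acceptance, and add a uniformly random subset of $Y\setminus N(\mathbf A)$.
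\end{remark}

\section{General fugacities: proof of Theorem~\ref{thmWeighted}}\label{secWeighted}

Proposition~\ref{propGeneral} already allows weights, so only condition~\eqref{eqCond} needs to be checked.

\begin{proof}[Proof of Theorem~\ref{thmWeighted}]
We may assume $\alpha\le1$. Put $L=500(1+\ln(1/\alpha))$. As $\ln d\ge1$, the right side of~\eqref{eqCond} is at most $L\ln d/d\le L$. The left side tends to infinity with $\lam$, so there is an $M=M(\alpha)$ such that~\eqref{eqCond} holds for all $\lam\ge M$ and $d\ge3$. For $\lam\le M$, the inequality $\ln(1+\lam)\ge\lam/(1+\lam)$ shows that the left side is at least $\alpha\lam^2/(1+M)^2$. Thus $C=(1+M)\sqrt{L/\alpha}$ suffices.
\end{proof}

\end{document}
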